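\documentclass[]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{{\bf C}}
\newcommand{\real}{{\bf R}}
\newcommand{\mcc}{M_{\bf C}}
\newcommand{\an}{\mathcal{A}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\dd}{\textup{d}}
\newcommand{\diag}{\textup{diag}}

\begin{document}

\title[Pluriharmonic extension of constant curvature immersions]
{Pluriharmonic extension of constant curvature immersions by a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brander proved that the extended family of a real analytic constant curvature
immersion with flat normal bundle into a sphere is the restriction, to a totally
real submanifold, of a unique extended family of pluriharmonic maps into a
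symmetric space. We give a short, self-contained proof. The extension is found
by summing a geometric series, taking a real part and orthonormalising, and the
same series gives uniqueness. The Birkhoff and Iwasawa decomposition theorems
are not needed.
\end{abstract}

\keywords{Isometric immersions, space forms, pluriharmonic maps, Wiener algebra}
\subjclass[2020]{Primary 53C42, 53C43; Secondary 53C35, 37K25}

\maketitle

\section{Introduction} \label{intro}
A pluriharmonic map into a symmetric space can be encoded in a family of flat
connections that depends on a parameter $\lambda$
\cite{uhlenbeck}, \cite{ohnitavalli}, \cite{bfpp}. Ferus and Pedit
\cite{feruspedit} found a similar family for each isometric immersion with flat
normal bundle between space forms. The main theorem of Brander's paper
\cite[Theorem 8.1]{brander} accounts for the resemblance: a real analytic family
of the second kind, defined on $M$, extends uniquely to one of the first kind on
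a complex neighbourhood of $M$. We state this result as Theorem
\ref{maintheorem}, and give an elementary proof of it.

\subsection{Earlier work}
The proof in \cite{brander} uses the method of Dorfmeister, Pedit and Wu
\cite{dpw}, as generalised by Brander and Dorfmeister \cite{bd1}. A Birkhoff
decomposition turns the frame of the immersion into a curved flat. This is
complexified, and a generalised Iwasawa decomposition turns it into a
pluriharmonic map. The construction is repeated with varying base points, and
the results are compared by further Birkhoff decompositions.

When they solved the Bj\"orling problem for constant mean curvature surfaces,
Brander and Dorfmeister \cite{bd2} complexified the frame itself. They then
obtained existence from the Iwasawa decomposition and uniqueness from the
Birkhoff decomposition; see \cite{bw} for a non-compact target, and
\cite{boumuki} for a related continuation in several variables. Their argument is
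written for curves, but its adaptation by means of \cite{bd1} is the shortest
route to Theorem \ref{maintheorem} that we know of in the literature. Both routes
leave the analytic work to the decomposition theorems for loop groups
\cite{pressleysegal} and to their versions for twisted subgroups and non-compact
real forms \cite{bd1}.

\subsection{The present proof}
We work in an algebra of matrix loops instead of a loop group. A loop can then be
made real simply by adding its conjugate. If $\Phi$ is the complexified frame and
$\tau$ is the conjugation, the pluriharmonic frame is
\[
E = X(X^tX)^{-1/2}, \qquad X = \tfrac12\big(\Phi u + \tau(\Phi u)\big),
\]
where $u$ solves one linear equation and is the sum of a geometric series (Lemma
\ref{linear}). We never have to show that $u$ is orthogonal, or that it has any
symmetry under $\tau$. The formula is verified in Proposition \ref{existence},
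and the same linear equation gives uniqueness in Proposition \ref{uniqueness}.
Curved flats, big cells and the second reality condition of \cite{brander} do not
appear, and all three ranges of the curvature are treated together.

Several ingredients are borrowed. The idea of complexifying the frame comes from
\cite{bd2}, as does the plan of proving uniqueness with the normalised
holomorphic frame of \cite{dpw}. The loop $(\tau\Phi)^{-1}\Phi$ plays the same
role here as in \cite{bd1}. Lemma \ref{linear} is classical in prediction theory
and Wiener--Hopf factorisation \cite{wienermasani}, \cite{clanceygohberg}. Our
formula amounts to an explicit local Iwasawa splitting of $\Phi$; other linear
approaches to such splittings can be found in \cite[Chapter 8]{pressleysegal},
\cite{brs} and \cite{bgkm}.

%*************************************************
\section{The algebra of twisted loops} \label{loops}
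Put $n=m+k+1$ and $P=\diag(I_m,-I_{k+1})$. Let $\an$ be the set of loops
$X(\lambda)=\sum_j X_j\lambda^j$, $\lambda\in S^1$, of complex $n\times n$
matrices such that
\[
\|X\|:=\sum_j |X_j|<\infty, \qquad X(-\lambda)=PX(\lambda)P,
\]
where $|\cdot|$ is the operator norm. This is a Banach algebra, closed under
transposition. The loops with $X_j=0$ for all $j>0$ form a closed subalgebra
$\an^-$. Deleting the positive powers of $\lambda$ defines a projection
$\pi:\an\to\an^-$ of norm one.

\begin{lemma} \label{linear}
If $g\in\an$ and $\|g-I\|<1$, then the linear map
\[
T_g:\an^-\to\an^-, \qquad T_g w:=\pi(gw),
\]
is invertible. The loop $u(g):=T_g^{-1}I$ depends analytically on $g$, and
$u(I)=I$.
\end{lemma}
\begin{proof}
The operator $1-T_g$ is linear in $I-g$ and has norm at most $\|I-g\|$. Hence
$T_g^{-1}=\sum_{j\geq0}(1-T_g)^j$.
\end{proof}

\subsection{The reality condition}
Fix a diagonal matrix $S$ with entries $\pm1$, and set
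\[
(\tau X)(\lambda):=S\,\overline{X(\lambda)}\,S, \qquad \textup{so that} \qquad
(\tau X)_j=S\,\overline{X_{-j}}\,S.
\]
The involution $\tau$ of $\an$ is conjugate linear, multiplicative and isometric,
and commutes with transposition. We call $X$ \emph{real} if $\tau X=X$. A real
element of $\an^-$ is constant in $\lambda$.

Let $\uu$ be the group of real loops in $\an$ with values in $SO(n,\cc)$. Their
values lie in
\[
U:=\{Y\in SO(n,\cc) ~:~ S\overline{Y}S=Y\}.
\]
A constant loop in $\uu$ commutes with $P$, so it consists of two diagonal blocks,
each of determinant $\pm1$. Let $K$ be the group of those for which both
determinants are $1$. Then $U/K$ is a symmetric space. To identify it, choose a
diagonal matrix $R$ with $R^2=S$. The map $Y\mapsto RYR^{-1}$ preserves the blocks
and takes $U$ onto the real special orthogonal group of the bilinear form $S$.

%*************************************************
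\section{The extended family of a constant curvature immersion} \label{immersions}
We recall the construction of \cite{feruspedit}. Let $M$ be a simply connected
$m$-manifold with base point $p$, and let $f:M\to S^{m+k}$ be an immersion with
flat normal bundle and constant sectional curvature $c\neq0,1$. Consider local
adapted frames $[e_1,\dots,e_m,f,\xi_1,\dots,\xi_k]$ with values in $SO(n)$, where
the $e_j$ are an oriented tangent frame. After a rotation of the sphere, one of
these equals $I$ at $p$. The Maurer-Cartan form of an adapted frame is the value
at $a=b=1$ of
\[
\alpha=\left[\begin{array}{ccc}
\omega & a\theta & b\beta\\
-a\theta^t & 0 & 0\\
-b\beta^t & 0 & \eta
\end{array}\right],
\]
and the hypotheses on $f$ read
$\dd\omega+\omega\wedge\omega=c\,\theta\wedge\theta^t$ and
$\dd\eta+\eta\wedge\eta=0$. Now put
\[
a=\frac{\sqrt c}{2}(\lambda+\lambda^{-1}), \qquad
b=\frac{\sqrt c}{2\sqrt{1-c}}(\lambda-\lambda^{-1}), \qquad \lambda\in\cc^*.
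\]
Since $c-a^2=(c-1)b^2$, each block of $\dd\alpha+\alpha\wedge\alpha$ is a scalar
multiple of its value at $a=b=1$, and therefore vanishes. A change of adapted
frame acts on $\alpha$ by a gauge transformation that is independent of $\lambda$
and has values in $SO(m)\times1\times SO(k)$. So the forms $\alpha$ define, for
each $\lambda$, a flat connection over $M$. As $M$ is simply connected, the
equation
\[
\dd F=F\alpha, \qquad F(p)=I,
\]
determines a solution $F$ for each adapted frame, holomorphic in
$\lambda\in\cc^*$, and these solutions have the same transition functions as the
adapted frames. Their common $(m+1)$st column $f^\lambda$ is the \emph{extended
family} of $f$. It equals $f$ at $\lambda_0=(1+\sqrt{1-c})/\sqrt c$, where
$a=b=1$.

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|} \hline
$c$ & $a$ & $b$ & $S$ & $U/K$ \\ \hline
$(-\infty,0)$ & $i\real$ & $\real$ & $\diag(I_m,-1,I_k)$ &
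 $SO(m+k,1)/(SO(m)\times SO(k,1))$ \\
$(0,1)$ & $\real$ & $i\real$ & $\diag(I_m,1,-I_k)$ &
 $SO(m+1,k)/(SO(m)\times SO(k,1))$ \\
$(1,\infty)$ & $\real$ & $\real$ & $I$ &
 $SO(m+k+1)/(SO(m)\times SO(k+1))$ \\ \hline
\end{tabular}
\caption{Where $a$ and $b$ lie for $\lambda\in S^1$, and the resulting symmetric
spaces}
\label{cases}
\end{table}

With $S$ chosen as in Table \ref{cases}, the form $\alpha$ is $\an$-valued, real
and skew-symmetric. Hence $F$ takes values in $\uu$. Its transition functions lie
in $K$, so it defines a map $[F]:M\to\uu/K$. As in \cite{brander}, it is through
$[F]$ that $f^\lambda$ is regarded as a family of maps into $U/K$.

%*************************************************
\section{Extended pluriharmonic maps} \label{pluri}
We use the standard formulation, as in \cite[Section 6]{brander}. Write $A''$ for
the $(0,1)$ part of a 1-form $A$.

\begin{definition} \label{pluridef}
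A \emph{pluriharmonic frame} on a complex manifold $\Omega$ is a smooth map
$E:\Omega\to\an$, with values in $\uu$, such that
\begin{equation} \label{plurieq}
A:=E^{-1}\dd E=A_{-1}\lambda^{-1}+A_0+A_1\lambda, \qquad A_1''=0.
\end{equation}
An \emph{extended pluriharmonic map} is a map $\Omega\to\uu/K$ that is locally the
class $[E]$ of a pluriharmonic frame. Its values at $\lambda\in S^1$ form an
\emph{extended family} $\hat f^\lambda:\Omega\to U/K$.
\end{definition}

Each $\hat f^\lambda$ is indeed pluriharmonic. The $(1,1)$ part of the coefficient
of $\lambda$ in $\dd A+A\wedge A=0$ is $\bar\partial A_1+[A_0''\wedge A_1]=0$, and
this is the equation $\nabla''\partial\hat f^\lambda=0$ written in the frame $E$.

%*************************************************
\section{Extension from a totally real submanifold} \label{extension}
Let $M$ be a real analytic, totally real, $m$-dimensional submanifold of a complex
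$m$-manifold $\mcc$, so that locally the pair $(\mcc,M)$ is $(\cc^m,\real^m)$.
Balls will be taken in such charts. We use the \emph{identity principle}: a
holomorphic map from a ball into $\an$ is zero if it vanishes on a non-empty open
subset of $M$ or of $\mcc$.

\subsection{Existence}
\begin{proposition} \label{existence}
Let $F$ be a map into $\uu$, defined near $q$ in $M$, whose Maurer-Cartan form is
$\alpha=\alpha_{-1}\lambda^{-1}+\alpha_0+\alpha_1\lambda$, with real analytic
$\alpha_j$. Then, on some ball about $q$ in $\mcc$, there is a pluriharmonic frame
$E$ that equals $F$ along $M$.
\end{proposition}
\begin{proof}
Extend $\alpha$ to a holomorphic 1-form on a ball about $q$, and solve
$\dd\Phi=\Phi\alpha$, $\Phi(q)=F(q)$, along the rays from $q$. Picard's iteration
converges locally uniformly in $\an$, so $\Phi$ is holomorphic. It equals $F$ along
$M$, and the identity principle gives $\dd\Phi=\Phi\alpha$ and $\Phi^t\Phi=I$ on
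the whole ball. Define
\[
g:=(\tau\Phi)^{-1}\Phi, \quad u:=u(g), \quad
X:=\tfrac12\big(\Phi u+\tau(\Phi u)\big), \quad E:=X(X^tX)^{-1/2}.
\]
Along $M$ we have $g=u=I$, $X=F$ and $X^tX=I$. Thus, on a smaller ball, these
formulas define smooth maps, the inverse square root being given by the binomial
series, and $E=F$ along $M$. Since $X$ is real, $(X^tX)^{-1/2}$ is real and
symmetric. Hence $E$ is real and $E^tE=I$. By continuity $\det E=1$, so $E$ takes
values in $\uu$.

It remains to verify (\ref{plurieq}). The loop $v:=gu$ satisfies $\pi v=I$, so it
has no negative powers of $\lambda$, and $\tau v\in\an^-$. Applying $\tau$ to
$\Phi u=(\tau\Phi)v$ gives $\tau(\Phi u)=\Phi\,\tau v$. Therefore $X=\Phi w$ with
$w:=\frac12(u+\tau v)\in\an^-$, and
\[
E=\Phi B, \qquad B:=w(w^tw)^{-1/2}\in\an^-.
\]
Both $E$ and $\Phi$ are orthogonal, so $B^{-1}=B^t\in\an^-$. Consequently
\[
A=E^{-1}\dd E=B^t\alpha B+B^t\dd B
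\]
contains no power of $\lambda$ above the first, and $A_1=B_0^t\alpha_1B_0$ is of
type $(1,0)$. Since $A$ is real, it contains no power below $\lambda^{-1}$.
\end{proof}

\subsection{Uniqueness}
\begin{proposition} \label{uniqueness}
Let $\Omega\subset\mcc$ be an open set, every component of which meets $M$. Two
extended pluriharmonic maps on $\Omega$ that agree on $\Omega\cap M$ are equal.
\end{proposition}
\begin{proof}
First let $E$ be any pluriharmonic frame with $\|E-I\|<1$, and put $u:=u(E)$. We
claim that $v:=Eu$ is holomorphic. Indeed,
\[
\bar\partial v=E\zeta, \qquad \zeta:=A''u+\bar\partial u,
\]
and $\zeta$ is $\an^-$-valued by (\ref{plurieq}). As
$T_E\zeta=\bar\partial(\pi v)=\bar\partial I=0$, Lemma \ref{linear} gives
$\zeta=0$.

Now let $Z\subset\Omega$ be the closed set on which the two maps agree, and let
$q\in Z$. Choose frames $E$ and $\tilde E$ for them near $q$, with
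$E(q)=\tilde E(q)$. Multiplying both maps on the left by $E(q)^{-1}$, we may assume
that this value is $I$. On a small ball $W$ about $q$ we then have $u$, $v$ and
$\tilde u$, $\tilde v$ as above, with $\|\tilde u-I\|<1$, so that $\tilde u$ is
invertible in $\an^-$.

At a point of $Z\cap W$ we have $\tilde E=Eh$ with $h\in K$. There
$T_E(h\tilde u)=I$, so $h\tilde u=u$ and $\tilde v=v$. Suppose that $Z\cap W$
contains a non-empty open subset of $M$ or of $\mcc$. By the identity principle,
$\tilde v=v$ on all of $W$. Then $E^{-1}\tilde E=u\tilde u^{-1}$ is a real element
of $\an^-$, and so is constant in $\lambda$. It equals $I$ at $q$, so by continuity
it lies in $K$. Thus $W\subset Z$.

Taking $q\in M$ shows that the interior of $Z$ contains $\Omega\cap M$. Taking $q$
in the closure of this interior shows that it is closed in $\Omega$. Hence
$Z=\Omega$.
\end{proof}

%*************************************************
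\section{Constant curvature immersions as restrictions of pluriharmonic maps}
\label{main}

\begin{theorem}[Brander \cite{brander}] \label{maintheorem}
Let $M$ be a simply connected, paracompact, real analytic $m$-manifold with base
point $p$, embedded as a totally real submanifold of a complex $m$-manifold $\mcc$.
Let $f:M\to S^{m+k}$ be a real analytic immersion with flat normal bundle and
constant sectional curvature $c\neq0,1$. Let $f^\lambda$ be its extended family,
and $U/K$ the symmetric space assigned to $c$ in Table \ref{cases}. Then $M$ has an
open neighbourhood $M_\epsilon$ in $\mcc$ on which there is exactly one extended
family of pluriharmonic maps $\hat f^\lambda:M_\epsilon\to U/K$ with
$\hat f^\lambda|_M=f^\lambda$.
\end{theorem}
\begin{proof}
Use real analytic adapted frames in Section \ref{immersions}. For each $q\in M$,
Proposition \ref{existence} extends one of the maps $F$ to a pluriharmonic frame
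$E_q$ near $q$. Identify a tubular neighbourhood of $M$ with its normal bundle $N$
in $\mcc$, equipped with any fibre metric, and restrict $E_q$ to a set
\[
W_q=\{\nu\in N_x ~:~ x\in V_q,\ |\nu|<\epsilon_q\},
\]
where $V_q$ is an open neighbourhood of $q$ in $M$. Every point of
$W_q\cap W_r$ is joined to $M$ by a segment inside $W_q\cap W_r$, and
$[E_q]=[F]=[E_r]$ along $M$. By Proposition \ref{uniqueness}, $[E_q]=[E_r]$ on
$W_q\cap W_r$. These classes therefore define an extended pluriharmonic map on
$M_\epsilon:=\bigcup_q W_q$ that restricts to $[F]$. It is unique, again by
Proposition \ref{uniqueness}.
\end{proof}

\subsection{Remarks on the statement}
\begin{enumerate}
\item
Each $E_q$ solves $\dd E=EA$ on a ball, where $A$ is a Laurent polynomial in
$\lambda$ and the initial value $F(q)$ is holomorphic on $\cc^*$. So $E_q$ is
holomorphic in $\lambda\in\cc^*$, and in particular its values are real analytic
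loops, as required in \cite{brander}. Along $M$ it equals $F$ for every
$\lambda\in\cc^*$, and its $(m+1)$st column at $\lambda_0$ is the immersion $f$.

\item
Real analyticity is assumed in the abstract, the introduction and the proof in
\cite{brander}, but is not repeated for $f$ in the statement of Theorem 8.1 there.
It cannot be dropped, because it follows from the conclusion.

To see this, suppose that $f$ is smooth and that $[F]$ has an extension $[E]$, and
write $F^\lambda$, $E^\lambda$ for the values at $\lambda$. In coordinates,
$\hat f^1$ solves the harmonic map system, and smooth solutions of analytic
elliptic systems are analytic \cite{morrey}. We can thus choose $E$ with $E^1$
analytic. The $A_j$ are components of $(E^1)^{-1}\dd E^1$, so every $E^\lambda$ is
analytic. The maps $F^\lambda(F^1)^{-1}$ and $F^1P(F^1)^{-1}$ depend only on $[F]$,
and are therefore analytic on $M$. Since $b=0$ at $\lambda=1$, the matrix $F^1$
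commutes with $Q=\diag(I_{m+1},-I_k)$, which gives
$F^1P(F^1)^{-1}=Q-2f^1(f^1)^t$. Hence $f^1$ is analytic, and so is
$f=F^{\lambda_0}(F^1)^{-1}f^1$.
\end{enumerate}

\end{document}
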